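\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}

\title{On compressible flows with a viscosity of alignment type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the barotropic Euler equations with the viscous term
$\nu(\rho)[\Delta(\rho u)-u\Delta\rho]$, the short range limit of
velocity alignment, when $p'(\rho)$ is a constant multiple of
$\nu(\rho)$. We show that, in any dimension, a smooth solution cannot
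break down while $\nu(\rho)$ stays away from zero. For the
Motsch--Tadmor normalization ($\nu$ constant), the isothermal and the
pressureless equations therefore have global smooth solutions in
$\R^d$, for data of any size and without symmetry. For the
Cucker--Smale normalization, where the viscous term is
$\dv(\rho^2\na u)$, no singularity can occur unless the density
reaches vacuum.
\end{abstract}

\section{Introduction}

The subject of this paper is the global regularity of large solutions
of a compressible viscous system in several space dimensions. The
unknowns are a density $\rho(t,x)>0$ and a velocity $u(t,x)\in\R^d$,
and they satisfy
\begin{equation}\label{eq:0}
\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\\[2pt]
\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p(\rho)
=\nu(\rho)\big[\Delta(\rho u)-u\Delta\rho\big],
\end{array}
\end{equation}
where $p$ is the pressure and $\nu>0$ is a kinematic viscosity.

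The right hand side comes from models of collective motion. There, the
velocity relaxes toward a local average, with acceleration
$$
\frac{K*(\rho u)-u\,K*\rho}{(K*\rho)^{1-\beta}}.
$$
The choice $\beta=1$ is that of Cucker and Smale \cite{CS}, and
$\beta=0$ is that of Motsch and Tadmor \cite{MT}; see \cite{S2} for
the whole family. When the radial kernel $K$ concentrates at the
origin, a Taylor expansion leads to (\ref{eq:0}) with $\nu$
proportional to $\rho^\beta$. The same expansion produces the
viscosity of self-organized hydrodynamics \cite{DLMP}. For $\beta=1$
the right hand side of (\ref{eq:0}) is $\dv(\rho^2\na u)$. This is the
endpoint $\alpha=2$ of the Euler alignment system with the strongly
singular kernel $|x|^{-d-\alpha}$.

In one dimension, diffusive alignment prevents singularities. This was
proved for the pressureless system by Shvydkoy and Tadmor \cite{ST}
and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}; results with pressure
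can be found in \cite{CDNP,CDS}. In higher dimensions, global smooth
solutions are known under smallness assumptions \cite{S1,DMPW,CTT} and
for unidirectional flows \cite{LS}. Whether diffusive alignment can
keep all large solutions smooth when $d\geq2$ has remained open.

The situation is similar for the compressible Navier--Stokes
equations. Smooth three-dimensional flows can implode, as shown by
Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} for constant
viscosities and by Chen, Liu and Zhu \cite{CLZ} for some degenerate
ones. Global regularity for arbitrary data is known in two dimensions
with a growing bulk viscosity (Vaigant and Kazhikhov \cite{VK}), and
under symmetry assumptions (see \cite{HLM} and the references there).
It has recently been obtained in three dimensions in the presence of
capillarity \cite{GHMZ,HGL}, where a change of velocity gives a
parabolic equation for the density. System (\ref{eq:0}) has neither
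capillarity nor diffusion of mass.

We prove that solutions of (\ref{eq:0}) stay smooth, in every
dimension, for as long as $\nu(\rho)$ is bounded below. We assume that
\begin{equation}\label{eq:match0}
p'(\rho)=2\kappa\,\nu(\rho)\qquad\mbox{for some constant }\kappa\geq0 .
\end{equation}
This answers the question above for the local Motsch--Tadmor model,
with an isothermal pressure of any strength or with no pressure. To
our knowledge, it is the first result of global regularity for
arbitrary data for a diffusive alignment model in dimension $d\geq2$.

The obstacle is the drift $\na\log\rho$ in the equation for $u$.
Suppose that $u$ is bounded and that this drift has size $M$.
Parabolic regularity gives $|\na u|\leq CM$ and $|\na^2u|\leq CM^2$,
and the continuity equation then yields only $M'\leq CM^2$. We gain a
power of $M$ by following
$$
q=\frac{\Delta\rho}{\rho}
$$
instead. A bound on $q$ controls $|\na\log\rho|^2$, however large or
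small the density is. Moreover, after a correction of size $M$, the
material derivative of $q$ has size $M^2$ rather than $M^3$. We obtain
a linear inequality for $M^2$.

When $\nu=\rho$, the corrected quantity is
$\rho^{-1}\dv(u+\na\rho)$, and it is not new. The field $u+\na\rho$ is
an effective velocity in the sense of Bresch and Desjardins \cite{BD}.
Its divergence is the local form of the quantity $e$ of alignment
dynamics \cite{CCTT,ST,DKRT}, whose equation in several dimensions
appears in \cite{HT,S1}. What we add is the identity for general
$\nu$, and the fact that it closes for large data. Pairing an estimate
of Bresch--Desjardins type with a separate bound on the velocity is a
technique of Mellet and Vasseur \cite{MV}, who control
$\int\rho|u|^{2+\delta}$. Here the bound has to be in $L^\infty$. It
comes from (\ref{eq:match0}), which makes the pressure disappear from
the equation for $u-\kappa x$. Since this function is unbounded in
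$\R^d$, we must also show that a singularity cannot spread to
infinity.

The result has limits. Unless $\nu$ is proportional to $\rho$, the
viscous term is not a divergence, and momentum is not conserved, as is
usual for Motsch--Tadmor models. So we prove nothing about the
classical Navier--Stokes stress. In the conservative case $\nu=\rho$
we exclude every singularity that occurs without vacuum, but we do not
exclude vacuum. The fractional orders $\alpha<2$ are not covered.

\vspace{5pt}

Section \ref{sec:main} contains the assumptions and the main theorem.
The estimates that we need are collected in Section \ref{sec:est}, and
the theorem is proved in Section \ref{sec:proof}. The identity for $q$
is derived in Section \ref{sec:identity}, and a local parabolic
estimate is proved in the appendix.

\section{Notations and main result}\label{sec:main}

Let $d\geq1$, and let $\Omega$ be $\R^d$ or the torus
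$\T^d=(\R/2\pi\mathbb Z)^d$. Functions on $\T^d$ are viewed as
periodic functions on $\R^d$. We set
$$
\phi=\log\rho,\qquad D_t=\pa_t+u\cdot\na,\qquad
\LL w=\Delta w+2\na\phi\cdot\na w .
$$
Then $\Delta(\rho u)-u\Delta\rho=\rho\,\LL u$. For positive densities
and under (\ref{eq:match0}), system (\ref{eq:0}) is thus equivalent to
\begin{eqnarray}
&&D_t\phi=-\dv u,\label{eq:1}\\
&&D_tu=\nu(\rho)\,\big(\LL u-2\kappa\na\phi\big).\label{eq:2}
\end{eqnarray}
The initial data are
\begin{equation}\label{eq:data}
(\phi,u)|_{t=0}=(\phi_0,u_0)\in H^\infty(\Omega)=\bigcap_sH^s(\Omega).
\end{equation}
In the whole space, this means that the density tends to $1$ at
infinity.

\vspace{10pt}
\noindent{\bf Conditions on $\nu(\rho)$ and $p(\rho)$:}\\
The function $\nu$ is smooth and positive on $(0,\infty)$, and there
are constants $\Lambda\geq0$ and $\kappa\geq0$ such that
\begin{equation}\label{eq:nu}
|\rho\,\nu'(\rho)|+|\rho^2\nu''(\rho)|\leq\Lambda\,\nu(\rho),
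\qquad p'(\rho)=2\kappa\,\nu(\rho)\qquad\mbox{for all }\rho>0 .
\end{equation}

\begin{remark}
A constant $\nu>0$ with $p=a\rho$ satisfies (\ref{eq:nu}) for every
$a\geq0$. No relation between $a$ and $\nu$ is required.
\end{remark}

\begin{remark}
Any finite sum of powers of $\rho$ with positive coefficients is an
admissible $\nu$. Thus $p=\rho^\gamma$ is allowed with $\nu$
proportional to $\rho^{\gamma-1}$. For $\gamma=2$, this is the shallow
water pressure with the viscous term $\dv(\rho^2\na u)$. For
$p=a\rho+b\rho^\gamma$ with $a,b>0$ and $\gamma>1$, the corresponding
$\nu$ is bounded below.
\end{remark}

\vspace{10pt}
\noindent{\bf Conditions on the domain:}\\
We work in one of the following settings.
\begin{itemize}
\item[(a)] $\Omega=\R^d$.
\item[(b)] $\Omega=\T^d$ and $\kappa=0$.
\item[(c)] The box $(0,\pi)^d$ with slip walls. As usual, we treat it
by reflection: $\Omega=\T^d$, and for each $i$ the component $u_{0,i}$
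is odd in $x_i$, while $\phi_0$ and the other components of $u_0$ are
even in $x_i$.
\end{itemize}

\vspace{10pt}
\noindent{\bf Notion of smooth solutions:}\\
A smooth solution on $[0,T)$ is a solution of
(\ref{eq:1})--(\ref{eq:data}) that belongs to $C([0,T);H^s(\Omega))$
for every $s$. Equations (\ref{eq:1})--(\ref{eq:2}) form a symmetric
hyperbolic--parabolic system, so the standard local theory applies
\cite{K}: for every integer $s>d/2+2$, data in $H^s$ give a unique
solution in $C([0,T];H^s)$ with $\na u\in L^2(0,T;H^s)$, where $T>0$
depends only on a bound for their norm. By Lemma \ref{lem:cont} below,
the maximal time of existence $T^*$ does not depend on $s$. By
uniqueness, the parities in (c) are preserved.

\vspace{10pt}
\noindent{\bf Main result:}

\begin{thm}\label{thm:main}
Assume (\ref{eq:nu}) and one of (a), (b), (c). Let $(\rho,u)$ be the
smooth solution of (\ref{eq:0}) with data (\ref{eq:data}), and let
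$T^*$ be its maximal time of existence. If $T^*<\infty$, then
$$
\inf_{[0,T^*)\times\Omega}\nu(\rho)=0 .
$$
In particular:
\begin{itemize}
\item[(i)] If $\inf_{\rho>0}\nu(\rho)>0$, then $T^*=\infty$ for all
data. This holds for constant $\nu$ and $p=a\rho$, $a\geq0$. In the
settings (b) and (c) we have moreover, for all $t\geq0$,
\begin{equation}\label{eq:growth}
\|u(t)\|_{L^\infty}\leq C,\qquad
\|\na u(t)\|_{L^\infty}+\|\na\log\rho(t)\|_{L^\infty}\leq Ce^{Ct}.
\end{equation}
\item[(ii)] If $\nu=\nu_0\rho^{\gamma-1}$ and $p=a\rho^\gamma$, with
$\nu_0>0$, $a\geq0$ and $\gamma>1$, then either $T^*=\infty$ or
$\liminf_{t\to T^*}\inf_x\rho(t,x)=0$.
\end{itemize}
\end{thm}

\section{A transport identity and a priori estimates}\label{sec:est}

Throughout this section $(\phi,u)$ is a smooth solution on $[0,T)$.
We begin with the identity on which the proof rests. Let
$$
k(\phi)=\frac1{\nu(e^\phi)},\qquad g=k+k',
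$$
where primes on $k$ and $g$ denote derivatives in $\phi$. By
(\ref{eq:nu}),
\begin{equation}\label{eq:k}
|k'|+|g|+|g'|\leq C(\Lambda)\,k .
\end{equation}
For a vector field $w$ we write
$$
\BB w=\frac1\rho\dv\Big(\frac{\rho\,w}{\nu(\rho)}\Big)
=k\dv w+g\,\na\phi\cdot w .
$$

\begin{lemma}\label{lem:identity}
The function
$$
Z=q+\BB u,\qquad q=\frac{\Delta\rho}\rho=\Delta\phi+|\na\phi|^2,
$$
satisfies
\begin{equation}\label{eq:Z}
D_tZ+2\kappa Z=\RR,
\end{equation}
where, with summation over repeated indices,
\begin{equation}\label{eq:R}
\begin{split}
\RR={}&2\kappa\,\BB u-k'(\dv u)^2-k\,\pa_iu_j\,\pa_ju_i
-g'\,(\dv u)\,u\cdot\na\phi\\
&-g\,u_i\big(\pa_i\dv u+\pa_iu_j\,\pa_j\phi\big).
\end{split}
\end{equation}
\end{lemma}
This is proved in Section \ref{sec:identity}. What matters is that no
term of $\RR$ carries more than two derivatives in total, which is the
number carried by $q$.

\vspace{10pt}

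The next lemma converts a bound on $q$ into a length scale on which
the density is nearly constant. It is a classical consequence of
Harnack's inequality, and we include a direct proof.

\begin{lemma}\label{lem:elliptic}
There is $c_d\in(0,1]$ with the following property. Let $\rho=e^\phi$
be smooth on $\R^d$ and bounded together with its derivatives. If
$|\Delta\rho|\leq M^2\rho$ for some $M>0$, then $r=c_d/M$ satisfies
\begin{equation}\label{eq:scale}
r|\na\phi|+r^2|\Delta\phi|\leq1\qquad\mbox{in }\R^d .
\end{equation}
\end{lemma}
{\it Proof.} By scaling we may take $M=1$. Since $\Delta\rho\leq\rho$,
we have $\pa_se^{s\Delta}\rho\leq e^{s\Delta}\rho$, and so
$e^{s\Delta}\rho\leq e^s\rho$. The heat kernel satisfies
$|\na H_s|\leq Cs^{-1/2}H_{2s}$. Differentiating the formula
$$
\rho=\int_0^\infty e^{-3s}\,e^{s\Delta}(3\rho-\Delta\rho)\,ds,
$$
we get
$$
|\na\rho|\leq C\int_0^\infty e^{-3s}s^{-1/2}\,e^{2s\Delta}\rho\,ds
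\leq C\rho\int_0^\infty e^{-s}s^{-1/2}\,ds .
$$
Hence $|\na\phi|\leq C$, and $|\Delta\phi|\leq|q|+|\na\phi|^2\leq C$.

\vspace{10pt}

On that scale the velocity is regular, with constants that do not
depend on an upper bound for $\nu(\rho)$.

\begin{lemma}\label{lem:local}
Let $r,A,\nu_*>0$, $x_1\in\R^d$ and $r^2/\nu_*\leq t_1<T$. Assume that
$\kappa r\leq A$ and $rA\leq\nu_*$, and that
$$
\nu(\rho)\geq\nu_*,\qquad|u|\leq A,\qquad
r|\na\phi|+r^2|\Delta\phi|\leq1
$$
in the cylinder $[t_1-r^2/\nu_*,t_1]\times B_r(x_1)$. Then, at the
point $(t_1,x_1)$,
\begin{equation}\label{eq:local}
|\na u|\leq\frac{CA}r,\qquad|\na^2u|\leq\frac{CA}{r^2},\qquad
|\BB u|\leq\frac{CA}{\nu_*r},\qquad|\RR|\leq\frac{CA^2}{\nu_*r^2},
\end{equation}
where $C$ depends only on $d$ and $\Lambda$.
\end{lemma}
The proof uses linear parabolic theory and is given in Appendix
\ref{app:local}.

\vspace{10pt}

To apply Lemma \ref{lem:local} we need a bound on $u$. Let
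$$
\PP=\pa_t+u\cdot\na-\nu(\rho)\LL .
$$
This is a scalar parabolic operator without zeroth order term, and
(\ref{eq:2}) reads
\begin{equation}\label{eq:Pu}
\PP u=-2\kappa\,\nu(\rho)\na\phi .
\end{equation}

\begin{lemma}\label{lem:max}
Let $e$ be a unit vector, $B\geq0$ and $0\leq t_0<t_1<T$. Let $G$ be
the ball $\{|x|<R\}$ or, if $\Omega=\T^d$ and $\pm e$ is a coordinate
vector, the slab $\{|e\cdot x|<R\}$. If $e\cdot u\leq B$ on
$\{t_0\}\times G$ and on $[t_0,t_1]\times\pa G$, then
$$
e\cdot u\leq B+2\kappa R\qquad\mbox{in }[t_0,t_1]\times G .
$$
\end{lemma}
{\it Proof.} We have $\LL x=2\na\phi$, so that
$\PP x=u-2\nu(\rho)\na\phi$. Together with (\ref{eq:Pu}), this shows
that $w=e\cdot(u-\kappa x)$ satisfies $\PP w=-\kappa\,e\cdot u$, that
is,
$$
\PP w+\kappa w=-\kappa^2\,e\cdot x\leq\kappa^2R .
$$
The constant $B+\kappa R$ is a supersolution, and it dominates $w$ on
the parabolic boundary. The maximum principle gives
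$w\leq B+\kappa R$ (in the slab, $w$ is periodic in the unbounded
directions). Adding $\kappa\,e\cdot x$ gives the result.

\vspace{10pt}

We end with a standard continuation criterion.

\begin{lemma}\label{lem:cont}
Let $s>d/2+2$ be an integer, and let $(\phi,u)$ be an $H^s$ solution
on $[0,T)$, with $T<\infty$. If $\phi$ and $u$ are bounded in
$W^{1,\infty}$ on $[0,T)$, then they are bounded in $H^s$, and the
solution extends beyond $T$.
\end{lemma}
{\it Proof.} Write (\ref{eq:2}) as
$$
\pa_tu-\dv(\nu\na u)=F,\qquad
F=(2\nu-\rho\nu')\na\phi\cdot\na u-u\cdot\na u-2\kappa\nu\na\phi .
$$
Let $N^2=\|\phi\|_{H^s}^2+\|u\|_{H^s}^2$. Moser's product, commutator
and composition inequalities \cite[Chapter 2]{Ma} give, for
$|\beta|\leq s$,
$$
\|F\|_{H^{s-1}}+\|[\pa^\beta,\nu]\na u\|_{L^2}
+\|[\pa^\beta,u\cdot\na]\phi\|_{L^2}\leq CN,
$$
where $C$ depends on the solution only through the $W^{1,\infty}$
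bound. We apply $\pa^\beta$ to both equations and test with
$\pa^\beta\phi$ and $\pa^\beta u$, moving one derivative off $F$ when
$\beta\neq0$. Since $\phi$ is bounded, $\nu(\rho)$ is bounded below,
and we obtain
$$
\frac d{dt}N^2+c\|\na u\|_{H^s}^2\leq CN^2+CN\|\na u\|_{H^s}.
$$
We conclude with the inequalities of Young and Gronwall.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $(\phi,u)$ be a smooth solution on $[0,T)$, with $T<\infty$, and
suppose that
\begin{equation}\label{eq:lower}
\nu(\rho)\geq\nu_*>0\qquad\mbox{in }[0,T)\times\Omega .
\end{equation}
We have to show that the solution extends beyond $T$. There are four
steps. The first two bound the velocity, on the torus and in the whole
space. The third step is the central one: it bounds $q$ in terms of
the velocity. The last step concludes.

\vspace{10pt}
\noindent{\bf Step 1: Bound on the velocity in the settings (b) and (c).}

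In the setting (b) we have $\PP u=0$, and the maximum principle
applies to each component. In the setting (c), $u_i$ is odd and
$2\pi$-periodic in $x_i$, so it vanishes for $x_i=\pm\pi$. We apply
Lemma \ref{lem:max} in the slab $\{|x_i|<\pi\}$. In both cases,
\begin{equation}\label{eq:ubox}
\|u_i(t)\|_{L^\infty}\leq\|u_{0,i}\|_{L^\infty}+2\pi\kappa,
\qquad i=1,\dots,d .
\end{equation}

\vspace{10pt}
\noindent{\bf Step 2: Bound on the velocity in the whole space.}

\begin{lemma}\label{lem:far}
If $\Omega=\R^d$ and (\ref{eq:lower}) holds, then $u$ is bounded in
$[0,T)\times\R^d$.
\end{lemma}
We show that the solution stays regular outside a ball that expands
much faster than the fluid moves. Lemma \ref{lem:max} then bounds $u$
inside the ball in terms of its radius. The two estimates close if we
start shortly before $T$.

\vspace{5pt}
\noindent{\it Proof.} Let $\nu^*=\max_{|\phi|\leq1}\nu(e^\phi)$. In
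this proof, $C$ depends only on $d$, $\Lambda$ and $\nu_*$. We choose
the parameters in the following order.
\begin{itemize}
\item $\eps\in(0,1/8)$ is small, depending on $d$, $\Lambda$, $\nu_*$
and $\nu^*$.
\item $h\in(0,1]$ satisfies $\kappa h^2\leq\eps$ and
$h^2\leq\nu_*T/2$.
\item $t_0=T-\tau$, where $0<\tau\leq\min(T/2,h^2)$ and
$\kappa\tau\leq\eps^3$.
\item $R_0\geq1$ is such that
\begin{equation}\label{eq:small}
|\phi|+|\na\phi|+|\Delta\phi|+|u|+|\na u|\leq\eps
\qquad\mbox{for }|x|\geq R_0,\ 0\leq t\leq t_0 .
\end{equation}
This is possible because $(\phi,u)\in C([0,t_0];H^s)$ for all $s$.
\item $U\geq2\sup_{[0,t_0]\times\R^d}|u|$ is large, depending on all
of the above.
\end{itemize}
We set
$$
V=\frac U{\eps^2},\qquad\ell=\frac\eps U=\frac1{\eps V},\qquad
\delta(t,x)=|x|-R_0-V(t-t_0)_+,\qquad r=\min(\delta,h),
$$
and we may assume that $\ell\leq h$ and $\kappa\leq U$. Consider the
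three bounds
\begin{equation}\label{eq:boot}
\begin{array}{ll}
|u|\leq U&\mbox{everywhere},\\[2pt]
r|\na\phi|+r^2|\Delta\phi|\leq1&\mbox{where }\delta>0,\\[2pt]
|\phi|\leq1&\mbox{where }\delta\geq\ell .
\end{array}
\end{equation}
On $[0,t_0]$ they hold with the right hand sides divided by two. The
corresponding suprema in $x$ are continuous in time. It is therefore
enough to assume (\ref{eq:boot}) on $[0,t_1]$, for some
$t_1\in(t_0,T)$, and to improve each bound by a factor of two on
$[t_0,t_1]$.

\vspace{5pt}
We first prove that
\begin{equation}\label{eq:decay}
|u|\leq\frac{3\eps}r\qquad\mbox{where }\delta>0,\ t\leq t_1 .
\end{equation}
For $t\leq t_0$ this follows from (\ref{eq:small}), and for
$\delta\leq\ell$ from $U=\eps/\ell$. In the remaining region
$\{t\geq t_0,\ \delta\geq\ell\}$, we have $\nu(\rho)\leq\nu^*$ and
$|\na\phi|\leq1/r\leq1/\ell$. Since $\Delta\delta^{-1}\leq2\delta^{-3}$,
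it follows that
$$
\PP\Big(\frac1\delta\Big)
\geq\frac1{\delta^2}\Big(V-U-\frac{4\nu^*}\ell\Big)
=\frac V{\delta^2}\big(1-\eps^2-4\nu^*\eps\big)\geq\frac V{2\delta^2}.
$$
For a unit vector $e$, (\ref{eq:Pu}) gives
$$
|\PP(e\cdot u)|\leq\frac{2\kappa\nu^*}r
\leq2\kappa\nu^*\Big(\frac1{\delta^2}+\frac1h\Big).
$$
If $U$ is so large that $\eps V\geq4\kappa\nu^*$, then the function
$$
W=\frac\eps\delta+\frac\eps h+\frac{2\kappa\nu^*}h\,(t-t_0)
$$
satisfies $\PP W\geq\PP(e\cdot u)$. We have $W\geq e\cdot u$ at
$t=t_0$ by (\ref{eq:small}), on $\delta=\ell$ because $\eps/\ell=U$,
and for large $|x|$ because $u\to0$ uniformly on $[t_0,t_1]$. By the
maximum principle, $|u|\leq W$. As $2\kappa\nu^*\tau\leq\eps$, this
proves (\ref{eq:decay}).

\vspace{5pt}
Now let $t\in[t_0,t_1]$ and $\delta(t,x)>0$. We apply Lemma
\ref{lem:local} at $(t,x)$, with radius $r/2$ and with
$$
A=\min\Big(U,\frac{6\eps}r\Big).
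$$
The function $r$ is $1$-Lipschitz in $x$ and nonincreasing in time, so
it is at least $r(t,x)/2$ on the cylinder of that lemma. The bounds
required on the cylinder thus follow from (\ref{eq:boot}) and
(\ref{eq:decay}). The other hypotheses hold because
$r^2/\nu_*\leq t_0$, $\kappa r^2\leq\eps$, $\kappa\leq U$ and
$3\eps\leq\nu_*$. By (\ref{eq:1}),
\begin{equation}\label{eq:gradphi}
D_t\pa_i\phi=-\pa_i\dv u-\pa_iu_j\,\pa_j\phi .
\end{equation}
Hence (\ref{eq:local}) yields
\begin{equation}\label{eq:ext}
|D_t\phi|+|\BB u|\leq\frac{CA}r,\qquad
|D_t\na\phi|\leq\frac{CA}{r^2},\qquad|\RR|\leq\frac{CA^2}{r^2}.
\end{equation}

We integrate these bounds along the particle path $X(s)$,
$t_0\leq s\leq t$, which ends at $X(t)=x$. On this path
$$
\frac d{ds}\,\delta(s,X(s))\leq U-V\leq-\frac V2 .
$$
So the path lies in $\{\delta>0\}$, and $|X(t_0)|>R_0$. Let $r_s$ and
$A_s$ be the values of $r$ and $A$ at $(s,X(s))$, and let $r=r_t$.
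Then $r_s\geq r$ and $A_s\leq6\eps/r$. Treating separately the times
at which $\delta<h$ and those at which $\delta\geq h$, we find
$$
\int_{t_0}^t\frac{ds}{r_s^2}\leq\frac2{Vr}+\frac\tau{h^2},\qquad
\int_{t_0}^t\frac{A_s}{r_s^2}\,ds
\leq\frac{2U}{Vr}+\frac{6\eps\tau}{h^3}\leq\frac{8\eps}r .
$$
With (\ref{eq:small}), (\ref{eq:ext}) and (\ref{eq:Z}), the second
estimate gives
$$
r|\na\phi|\leq C\eps,\qquad r^2|Z|\leq C\eps\qquad\mbox{at }(t,x).
$$
Since $\Delta\phi=Z-\BB u-|\na\phi|^2$ and $r^2|\BB u|\leq C\eps$, we
also get $r^2|\Delta\phi|\leq C\eps$. If moreover $\delta\geq\ell$,
then $Vr\geq1/\eps$, and the first estimate gives
$$
|\phi|\leq\eps+C\eps\int_{t_0}^t\frac{ds}{r_s^2}\leq C\eps .
$$
For small $\eps$, this improves the last two bounds in
(\ref{eq:boot}).

\vspace{5pt}
Finally, let $R=R_0+V\tau+h$. For $|x|\geq R$ we have $r=h$, so
$|u|\leq3\eps/h$ by (\ref{eq:decay}). Lemma \ref{lem:max}, in the ball
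of radius $R$ and for every $e$, then shows that
$$
|u|\leq\|u(t_0)\|_{L^\infty}+\frac{3\eps}h+2\kappa(R_0+h)+2\kappa\tau V
\qquad\mbox{in }[t_0,t_1]\times\R^d .
$$
The last term is at most $2\eps U\leq U/4$, and the other terms do not
depend on $U$. For large $U$ we obtain $|u|\leq U/2$, which proves the
lemma.

\vspace{15pt}
\noindent{\bf Step 3: Bound on $\Delta\rho/\rho$.}

\begin{lemma}\label{lem:q}
Assume (\ref{eq:lower}), and let $U\geq1+\kappa$ be such that
$|u|\leq U$ in $[0,T)\times\Omega$. Let $t_0\in(0,T)$. Then, for
$0\leq t<T$,
$$
\|q(t)\|_{L^\infty}+\|\na\phi(t)\|^2_{L^\infty}
+\|\na u(t)\|^2_{L^\infty}
\leq C_0\exp\Big(\frac{CU^2t}{\nu_*}\Big).
$$
Here $C$ depends only on $d$ and $\Lambda$, while $C_0$ depends also
on $U$, $\nu_*$, $t_0$ and the solution on $[0,t_0]$.
\end{lemma}
{\it Proof.} Define the continuous nondecreasing function $M$ by
$$
M(t)^2=M_0^2+\sup_{0\leq s\leq t}\|q(s)\|_{L^\infty},\qquad
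M_0=\max\Big(1,\frac U{\nu_*},\frac1{\sqrt{\nu_*t_0}}\Big).
$$
Fix $t\in[t_0,T)$ and let $r=c_d/M(t)$. By Lemma \ref{lem:elliptic},
(\ref{eq:scale}) holds on $[0,t]\times\R^d$. The choice of $M_0$ gives
$$
\kappa r\leq U,\qquad rU\leq\nu_*,\qquad r^2/\nu_*\leq t .
$$
So Lemma \ref{lem:local} applies at every point $(t,x)$, with $A=U$.
We obtain, at time $t$,
\begin{equation}\label{eq:M}
|\na\phi|\leq CM,\qquad|\na u|\leq CUM,\qquad
|\BB u|\leq\frac{CU}{\nu_*}M,\qquad|\RR|\leq\frac{CU^2}{\nu_*}M^2 .
\end{equation}
We integrate (\ref{eq:Z}) along particle paths, using $\kappa\geq0$,
and recall that $q=Z-\BB u$. This gives
$$
\|q(t)\|_{L^\infty}\leq\|Z(t_0)\|_{L^\infty}+\frac{CU}{\nu_*}M(t)
+\frac{CU^2}{\nu_*}\int_{t_0}^tM(s)^2\,ds .
$$
The right hand side is nondecreasing in $t$. We may therefore take the
supremum in time on the left, and absorb the term that is linear in
$M(t)$ by Young's inequality. The result is
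$$
M(t)^2\leq C_0+\frac{CU^2}{\nu_*}\int_{t_0}^tM(s)^2\,ds .
$$
Gronwall's inequality and (\ref{eq:M}) prove the lemma.

\vspace{15pt}
\noindent{\bf Step 4: Conclusion.}

By Steps 1 and 2, $u$ is bounded in $[0,T)\times\Omega$. By Step 3, so
are $\na u$ and $\na\phi$. Equation (\ref{eq:1}) then bounds $\phi$,
and Lemma \ref{lem:cont} extends the solution beyond $T$. This proves
the first assertion of Theorem \ref{thm:main}, and with it the
statements on $T^*$ in (i) and (ii).

If $\inf\nu>0$ and we are in the setting (b) or (c), then by
(\ref{eq:ubox}) neither $\nu_*$ nor $U$ depends on $T$. Lemma
\ref{lem:q} with $t_0=1$ gives (\ref{eq:growth}). The theorem is
proved.

\section{Proof of Lemma \ref{lem:identity}}\label{sec:identity}

We compute $D_tq$, and then commute $D_t$ with $\BB$.

\vspace{10pt}
{\bf Step 1:} We apply the Laplacian to the continuity equation. Since
$\Delta(\rho u)=u\Delta\rho+\rho\LL u$, we get
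$$
\pa_t\Delta\rho+\dv(u\,\Delta\rho)=-\dv(\rho\,\LL u).
$$
As $\Delta\rho=\rho q$, the left hand side equals $\rho\,D_tq$.

\vspace{10pt}
{\bf Step 2:} By (\ref{eq:2}),
$$
\rho\,\LL u=\frac\rho{\nu(\rho)}\,D_tu+2\kappa\na\rho .
$$
We take the divergence and divide by $\rho$. With Step 1, this gives
\begin{equation}\label{eq:q}
D_tq+2\kappa q=-\BB(D_tu).
\end{equation}

\vspace{10pt}
{\bf Step 3:} We have
$$
D_t\dv u=\dv(D_tu)-\pa_iu_j\,\pa_ju_i,\qquad
D_tk=-k'\dv u,\qquad D_tg=-g'\dv u .
$$
Using these relations and (\ref{eq:gradphi}) to differentiate
$\BB u=k\dv u+g\,u\cdot\na\phi$, we find
\begin{eqnarray*}
D_t(\BB u)&=&\BB(D_tu)-k'(\dv u)^2-k\,\pa_iu_j\,\pa_ju_i
-g'\,(\dv u)\,u\cdot\na\phi\\
&&{}-g\,u_i\big(\pa_i\dv u+\pa_iu_j\,\pa_j\phi\big).
\end{eqnarray*}
We add this to (\ref{eq:q}), so that the terms $\BB(D_tu)$ cancel.
Adding $2\kappa\BB u$ to both sides gives (\ref{eq:Z}) and
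(\ref{eq:R}).

\appendix

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

Let $Q_\lambda=[-\lambda^2,0]\times B_\lambda$. We use two classical
interior estimates for a smooth scalar function $w(\sigma,y)$ with
$|w|\leq K$ and a scalar coefficient $a$ with $K^{-1}\leq a\leq K$.
\begin{itemize}
\item[(H)] If $\pa_\sigma w=\dv(a\na w)+b\cdot\na w+f$ in $Q_1$, with
$|b|+|f|\leq K$, then $\|w(\sigma)\|_{C^\beta(B_{3/4})}\leq C$ for
$-9/16\leq\sigma\leq0$. The constants $\beta\in(0,1/2]$ and $C$ depend
only on $d$ and $K$. This is the De Giorgi--Nash estimate
\cite[Chapter III, Theorem 10.1]{LSU}.
\item[(S)] If $\pa_\sigma w=a\Delta w+b\cdot\na w+f$ in $Q_{3/4}$, and
if the norms of $a$, $b$ and $f$ in $C^\beta(B_{3/4})$ are at most $K$
at each time, then $|\na w(0,0)|+|\na^2w(0,0)|\leq C(d,\beta,K)$. This
is Schauder's estimate in the form due to Brandt \cite{Br} (see also
\cite{Li}), which requires no regularity in time of the coefficients.
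\end{itemize}

We rescale space, and we change time according to the viscosity at the
center of the ball:
$$
y=\frac{x-x_1}r,\qquad
\sigma=\frac1{r^2}\int_{t_1}^t\nu(\rho(s,x_1))\,ds,\qquad w=\frac uA .
$$
Since $\nu(\rho)\geq\nu_*$, the set $Q_1$ corresponds to a subset of
the cylinder in the lemma. With derivatives now taken in $y$, equation
(\ref{eq:2}) becomes
\begin{equation}\label{eq:w}
\pa_\sigma w=a\Delta w+(2a\na\phi-\theta w)\cdot\na w
-\frac{2\kappa r}A\,a\na\phi,
\end{equation}
where
$$
a=\frac{\nu(\rho(t,x))}{\nu(\rho(t,x_1))},\qquad
\theta(\sigma)=\frac{rA}{\nu(\rho(t,x_1))}\in(0,1].
$$
In $Q_1$ we have $|w|\leq1$ and $|\na\phi|+|\Delta\phi|\leq1$, and we
recall that $\kappa r/A\leq1$. By (\ref{eq:nu}),
$|\na\log a|\leq\Lambda$. As $a=1$ at $y=0$, it follows that
$$
e^{-\Lambda}\leq a\leq e^\Lambda,\qquad|\na a|\leq\Lambda e^\Lambda .
$$
At each time, $\phi-\phi(\sigma,0)$ and its Laplacian are bounded by
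$1$ in $B_1$. The interior estimate for the Poisson equation gives
$\|\na\phi(\sigma)\|_{C^{1/2}(B_{3/4})}\leq C$.

We write $a\Delta w=\dv(a\na w)-\na a\cdot\na w$ in (\ref{eq:w}) and
apply (H) to each component of $w$. This bounds $w(\sigma)$ in
$C^\beta(B_{3/4})$. All the coefficients of (\ref{eq:w}) are then
bounded in $C^\beta(B_{3/4})$, and (S) gives
$|\na w(0,0)|+|\na^2w(0,0)|\leq C$. These are the first two bounds in
(\ref{eq:local}).

In the original variables, (\ref{eq:k}) and (\ref{eq:R}) give
\begin{eqnarray*}
|\BB u|&\leq&\frac C{\nu_*}\big(|\na u|+|u||\na\phi|\big),\\
|\RR|&\leq&2\kappa|\BB u|+\frac C{\nu_*}
\big(|\na u|^2+|u||\na u||\na\phi|+|u||\na^2u|\big).
\end{eqnarray*}
Since $|u|\leq A$, $|\na\phi|\leq1/r$ and $\kappa\leq A/r$, the last
two bounds in (\ref{eq:local}) follow from the first two.

\end{document}
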